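\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Lum{\biggl[{\epsilon{\cal L}\over 100~{\rm pb}^{-1}}\biggr]^{-1/2}}
\title{THE $W$ MASS FROM RAPIDITY ZEROS AT A LEPTON COLLIDER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that $M_W$ can be obtained from the zeros of a Fourier transform
of the $W$ rapidity distribution. The zeros are exactly independent of the
luminosity, the normalization of the cross section, the overall hadronic
energy scale, and any fixed isotropic smearing in the $W$ rest frame. In
the threshold limit we find every weighting of the events with this
property. At $\sqrt s=170$ GeV the best one keeps $99.6\%$ of the
information in the shape of the distribution. With initial state radiation
and jet resolution included, its statistical error at a muon collider is
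about $54$ MeV for $\epsilon{\cal L}=100~{\rm pb}^{-1}$, compared with
$90$ MeV from an absolutely normalized threshold rate. The remaining
systematic effects are also examined.
\end{abstract}

\section{INTRODUCTION}

A lepton collider can determine the $W$ mass by counting $W$ pairs near
threshold or by reconstructing their decays. Counting requires an absolute
normalization of both the data and the theory. Reconstruction requires a
model of the smearing produced by hadronization and by the detector. At the
luminosities now contemplated, both requirements are severe.

We describe a measurement which needs neither the normalization nor the
size or shape of the smearing, and we show that it loses almost no
statistical power. Section 2 gives a lower bound on the error of any
counting scan with an unknown normalization. Section 3 constructs and
optimizes the new measurement, which does much better than this bound.
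Radiation and resolution are included in Section 4. Section 5 treats the
effects which do not cancel and compares the result with earlier
projections. The calculation is analytic throughout, and no simulation
has been performed.

\section{MEASUREMENT OF THE $W$ MASS FROM THE RATE}

The Standard Model predicts $M_W$ to a few MeV, while the best hadron
collider measurements have errors of about $10$ MeV.[1] For a muon collider
at threshold, Dawson [2], following Stirling [3], obtained
\beq
\Delta M_W^{stat}\simeq 90~{\rm MeV}\,\Lum ,
\label{old}
\eeq
where $\epsilon$ is the efficiency and ${\cal L}$ the integrated
luminosity. Barger, Berger, Gunion and Han [4] included backgrounds and found
$6$ MeV with $100~{\rm fb}^{-1}$. A recent study of a $10$ TeV muon
collider finds that hadronic decays may improve on the present
$10$ MeV.[5]

The most ambitious projections are for circular $e^+e^-$ machines.[6,7]
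With $12~{\rm ab}^{-1}$, FCC-ee would reach $0.3$ MeV, provided that the
luminosity, the acceptance and the theoretical cross section are controlled
to $2\times10^{-4}$.[6] This is well beyond existing calculations.[6,8]
Reconstruction has long been known to have an ideal coefficient of roughly
$50$ MeV in place of the $90$ MeV of Eq.~(\ref{old}).[9] At FCC-ee its
statistical error is similar to that of counting, but it relies on
simulated templates for the hadronic final state.[6,10]

We write $M$ and $\Gamma$ for the $W$ mass and width and take
$M=80.37$ GeV and $\Gamma=2.085$ GeV. In this section and the next we use
the {\it threshold limit}: the beams are unpolarized, there are no radiative
corrections, and $E=\sqrt s-2M$ and $\Gamma$ are both small compared with
$M$, with any ratio.

Let $\eta$ be the rapidity of a $W$ along its own line of flight, so that
its speed is $\tanh\eta$. The pair is produced in an $S$ wave, with Born
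cross section $\hat\sigma\eta$, where
$\hat\sigma=G_\mu^2M^2/2\pi=54.5$ pb. Each $W$ has a mass $M+\delta_i$,
and $\delta_i$ has a Lorentzian distribution of half-width $\Gamma/2$. The
sum $\delta_1+\delta_2=E-M\eta^2$ is then Lorentzian with half-width
$\Gamma$. This gives the familiar momentum distribution,[11]
\beq
{d\sigma\over d\eta}
={2\hat\sigma M\Gamma\over\pi}\,{\eta^2\over(M\eta^2-E)^2+\Gamma^2}
=\hat\sigma\,\eta\,\bigl[P(\eta-\eta_1)-P(\eta+\eta_1)\bigr],
\label{dist}
\eeq
where
\beq
z=E+i\Gamma,\qquad \zeta=\eta_1+i\eta_2=\sqrt{z/M},\qquad
P(u)={\eta_2\over\pi(u^2+\eta_2^2)} .
\eeq
The total cross section is $\sigma=\hat\sigma\eta_1$. We label the energy
by $\tau=\eta_2/\eta_1$. From $\Gamma=2M\eta_1\eta_2$ and
$d\zeta/dz=1/(2M\zeta)$,
\beq
E=\Gamma\,{1-\tau^2\over2\tau},\qquad
\sigma={\sigma_\Gamma\over\sqrt{2\tau}},\qquad
-{\partial\ln\eta_1\over\partial M}={1\over|z|}
={2\tau\over\Gamma(1+\tau^2)},
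\label{kin}
\eeq
with $\sigma_\Gamma=\hat\sigma\sqrt{\Gamma/M}=8.77$ pb. We express each
statistical error through a dimensionless information $J$,
\beq
\Delta M_W^{stat}={\Gamma\over\sqrt{\epsilon{\cal L}\sigma_\Gamma J}}
={70.4~{\rm MeV}\over\sqrt J}\,\Lum .
\eeq

For a rate with known normalization,
\beq
J_{rate}={(2\tau)^{3/2}\over(1+\tau^2)^2}.
\eeq
This is largest at $\tau^2=3/5$, or $E=0.54$ GeV, where it gives $81$ MeV.
The threshold limit thus reproduces the known optimal energy [4,6] and comes
within $10\%$ of Eq.~(\ref{old}).

Suppose now that one overall normalization is unknown. Consider any scan,
with any number of energies up to $170.1$ GeV ($\tau\ge0.11$) and any
division ${\cal L}_i$ of the luminosity. Once the normalization is fitted,
the Fisher information on $M$ in the Poisson counts is
\beq
\min_c\sum_i\epsilon{\cal L}_i\sigma_i
\bigl(\partial_M\ln\sigma_i+c/\Gamma\bigr)^2 .
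\eeq
Any fixed $c$ gives an upper bound. With $c=1/2$,
\beq
J\le\max_{\tau\ge0.11}\ {1\over\sqrt{2\tau}}
\biggl({2\tau\over1+\tau^2}-{1\over2}\biggr)^2<0.183 .
\eeq
To see the last step, note that the function vanishes at $\tau=2\pm\sqrt3$.
Below the first zero it decreases from $0.170$, and above the second it is
less than $0.092$. Between the zeros its logarithm is concave in $\ln\tau$,
and its single maximum is $0.1824$, at $\tau\simeq0.88$. Every such scan
therefore has
\beq
\Delta M_W^{stat}>164~{\rm MeV}\,\Lum ,
\label{nogo}
\eeq
even with a known width and no background.

\section{MEASUREMENT OF THE $W$ MASS FROM THE ZEROS}

We consider $W^+W^-\to q\bar q\,l\nu$ events. The momenta of all the
hadronic particles are added and the sum is divided by its invariant mass.
This gives a measured four-velocity $U'$, with rapidity $\eta'$. No jet
algorithm is needed, and an overall error in the energy scale cancels event
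by event. The variable $\eta'$ is equivalent to the rescaled mass of the
LEP-II studies,[9] which is $\sqrt s/(2\cosh\eta')$. We use it in a
different way.

Let $U$ be the true four-velocity. In the true rest frame, $U'$ has a
rapidity $\xi$ and makes an angle $\chi$ with the line of flight, so that
\beq
\cosh\eta'=\cosh\eta\cosh\xi+\sinh\eta\sinh\xi\cos\chi .
\label{add}
\eeq
We call the smearing {\it isotropic} if $\eta$, $\xi$ and $\chi$ are
independent and $\cos\chi$ is uniformly distributed. The distribution of
$\xi$ is arbitrary. This condition is natural near threshold, because in an
$S$ wave the direction of flight is random and independent of the spins.
Any reconstruction error which does not depend on the $W$ velocity is then
isotropic in our sense, even if it comes from neutrinos or from holes in the
detector. Errors which do depend on the velocity are treated in Section 5.

We define the transform
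\beq
\Phi(q)=\int_0^\infty d\eta\,{d\sigma\over d\eta}\,
{\sin q\eta\over\sinh\eta}.
\eeq
From Eq.~(\ref{add}),
$d\cos\chi=\sinh\eta'\,d\eta'/(\sinh\eta\sinh\xi)$, and so
\beq
\int_{-1}^1{d\cos\chi\over2}\,{\sin q\eta'\over\sinh\eta'}
=\int_{|\eta-\xi|}^{\eta+\xi}{\sin q\eta'\,d\eta'\over2\sinh\eta\sinh\xi}
={\sin q\eta\over\sinh\eta}\,{\sin q\xi\over q\sinh\xi}.
\label{prod}
\eeq
This is the product formula for the spherical functions of the Lorentz
group.[12] The sum over the observed events therefore has the expectation
\beq
\biggl\langle\sum_i{\sin q\eta_i'\over\sinh\eta_i'}\biggr\rangle
=\epsilon{\cal L}\,K(q)\,\Phi(q),\qquad
K(q)=\biggl\langle{\sin q\xi\over q\sinh\xi}\biggr\rangle .
\label{fact}
\eeq
{\it At a zero $q_n$ of $\Phi$ this expectation vanishes for every
normalization and every isotropic smearing.} Equation~(\ref{fact}) is fully
relativistic. It holds for any $d\sigma/d\eta$, including one with all
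radiative corrections.

The same mechanism makes the diffraction zeros of a nucleus independent of
its surface thickness in Helm's model.[13] Recovering the radius of a sphere
in the presence of unknown noise has been studied in statistics,[14] and
Fourier coefficients have been used to fit resonance peaks.[15] We know of
no earlier use of these zeros for a mass measurement.

To measure $M$, we compute the zeros for a trial mass and solve
\beq
\sum_i w(\eta_i')=0,\qquad w(\eta)={W(\eta)\over\sinh\eta},\qquad
W(\eta)=\sum_n c_n\sin q_n(M)\eta ,
\label{est}
\eeq
taking the root nearest the known mass. For a large number $N$ of events
the solution is unbiased. Its variance is
$\langle w^2\rangle/[N(\partial_M\langle w\rangle)^2]$, where the
derivative is with respect to the true mass and is assumed not to vanish.
The choice of the $c_n$ affects only this variance.

We now return to the threshold limit, where $\sinh\eta\to\eta$.
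Equation~(\ref{dist}) gives
\beq
\Phi(q)=\hat\sigma\,{\rm Im}\,e^{iq\zeta}
=\hat\sigma\,e^{-q\eta_2}\sin q\eta_1,\qquad q_n={n\pi\over\eta_1}.
\label{phi}
\eeq
The zeros measure the same quantity, $\eta_1$, as the total rate does, but
without the factor $\epsilon{\cal L}\hat\sigma$.

No other weight has this property. Let $W$ be any bounded continuous odd
function. For fixed $\xi$, the change of variables in Eq.~(\ref{prod}) gives
\beq
\langle w\rangle={1\over2\xi\eta_1}\int_{\eta_1-\xi}^{\eta_1+\xi}
du\,(P*W)(u),
\label{mean}
\eeq
where $*$ denotes convolution. This vanishes for all $\xi$ if and only if
$P*W$ is odd about $\eta_1$. The Fourier transform of $P$ has no zeros, so
$W$ itself must be odd about $\eta_1$. Since $W$ is also odd about the
origin, it has period $2\eta_1$, and it is a sine series in the
frequencies $q_n$.

Next we find the best such weight for a detector of negligible resolution.
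Put $u=\eta-\eta_1$ and fold $P$ into one period,
\beq
\begin{split}
\bar P(u)=\sum_mP(u+2m\eta_1)
&={1\over2\eta_1}\Bigl[1+2\sum_{n\ge1}e^{-n\pi\tau}\cos q_nu\Bigr]\\
&={1\over2\eta_1}\,{\sinh\pi\tau\over\cosh\pi\tau-\cos q_1u}.
\end{split}
\eeq
A change of $\eta_2$ leaves $\langle w\rangle=0$. For a change of
$\eta_1$ at fixed $W$, Eq.~(\ref{mean}) with $\xi\to0$ gives
\beq
{\partial\langle w\rangle\over\partial\ln\eta_1}
=-\int_{-\eta_1}^{\eta_1}du\,W\bar P' .
\eeq
The variance is
\beq
\langle w^2\rangle={1\over\pi\eta_1}\,{\rm Im}\int_{-\infty}^\infty d\eta\,
{W^2\over2\zeta}\biggl[{1\over\eta-\zeta}-{1\over\eta+\zeta}\biggr]
={1\over|\zeta|^2}\int_{-\eta_1}^{\eta_1}du\,W^2\bar P .
\eeq
In the last step we shifted the second term by one period of $W$, which
turns the bracket into $2\pi iP(u)$.

By the Schwarz inequality, the information on $\ln\eta_1$ per event is at
most $j=|\zeta|^2\int\bar P'^2/\bar P$. This value is attained for
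$W\propto\bar P'/\bar P$. Since
$\ln\bar P={\rm const}+2\sum_n n^{-1}e^{-n\pi\tau}\cos q_nu$, the best
weight is
\beq
W(\eta)=\sum_{n\ge1}(-1)^ne^{-q_n\eta_2}\sin q_n\eta
=-{1\over2}\,{\sin(\pi\eta/\eta_1)\over\cosh\pi\tau+\cos(\pi\eta/\eta_1)} .
\label{best}
\eeq
Integrating by parts,
$\int\bar P'^2/\bar P=-\int\bar P(\ln\bar P)''
=2q_1^2\sum_nne^{-2n\pi\tau}$, and we find
\beq
j={\pi^2(1+\tau^2)\over2\sinh^2\pi\tau},\qquad
J_{zeros}=j\,J_{rate}
={\sqrt{2/\tau}\over1+\tau^2}\biggl({\pi\tau\over\sinh\pi\tau}\biggr)^2 .
\label{main}
\eeq

We should compare $j$ with the information in a likelihood fit to the
shape of Eq.~(\ref{dist}), made with perfect knowledge of the detector. The
function $D=[(M\eta^2-E)^2+\Gamma^2]^{-1}$ satisfies
$(\partial_ED)^2/D={1\over2}\partial_E^2D-\partial_\Gamma D/(2\Gamma)$.
Integrating over $\eta$ and subtracting the contribution of the rate,
\beq
j_{fit}={2|z|^2\over\sigma}
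\biggl[\partial_E^2\sigma-\partial_\Gamma\Bigl({\sigma\over\Gamma}\Bigr)\biggr]-1
={1-\tau^2+2\tau^4\over2\tau^2(1+\tau^2)} .
\eeq
Here we used $\partial_\Gamma\sigma=\tau\sigma/(2|z|)$ and
$4|z|^2\partial_E^2\sigma=-\sigma(1-3\tau^2)/(1+\tau^2)$. For small $\tau$,
$j/j_{fit}\simeq1-0.29\,\tau^2$. The errors for
$\epsilon{\cal L}=100~{\rm pb}^{-1}$ in the threshold limit are as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
$\sqrt s$ (GeV)&$\tau$&normalized rate (MeV)&zeros (MeV)&$j/j_{fit}$\\
\hline
161.3&0.775&81&163&0.42\\
162.6&0.45&92&73&0.88\\
163.4&0.35&103&59&0.94\\
170.1&0.11&222&35&0.996\\
\hline
\end{tabular}
\end{center}
At $170$ GeV, independence from the whole unknown function $K$ costs
$0.4\%$ of the information. A counting scan with unknown normalization would
need at least $22$ times as much $\epsilon{\cal L}$ to reach the same error,
by Eq.~(\ref{nogo}).

\section{INITIAL STATE RADIATION AND RESOLUTION}

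The threshold limit is optimistic at $170$ GeV. We therefore compute the
error again with relativistic kinematics, initial state radiation (ISR) and
smearing. We work to leading order in $\Gamma/M$ and in $\tau$, which is
about $0.12$ here. These approximations affect the size of the error, but
not the cancellation in Eq.~(\ref{fact}).

In this section $\cosh\eta_1=\sqrt s/2M$, $v=\tanh\eta_1$ and
$\eta_2=\Gamma/(2Mv)$. Radiation reduces $s$ to $s(1-x)$. Only
$x\sim\Gamma/M$ matters near the peak, so we use the soft radiator,[2,9]
\beq
F(x)=\beta x^{\beta-1},\qquad
\beta={2\alpha\over\pi}\Bigl[\ln{s\over m_l^2}-1\Bigr].
\eeq
At $170$ GeV, $\beta=0.064$ for muons and $0.113$ for electrons. The rapidity
of the $W$ with mass $m_1$ is given by
$\cosh\eta=(s+m_1^2-m_2^2)/(2\sqrt s\,m_1)$. Expanding this,
\beq
y\equiv{\eta-\eta_1\over\eta_2}
=-{(1+v^2)\delta_1+(1-v^2)\delta_2\over\Gamma}-{Mx\over\Gamma}.
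\eeq
The first term is Lorentzian with unit half-width. Recoil against the photons
multiplies the second term by $1\pm v\cos\theta$, where $\theta$ is the
production angle and the sign depends on which beam radiates. This changes
only the normalization, by ${\cal O}(\beta v^2)$, and we drop it.

For $k=q\eta_2>0$, the measured distribution has the transform
\beq
\int d\sigma\,e^{iky}=A\,k^{-\beta}e^{-k-i\varphi}K,\qquad
A=\sigma_0\,\beta!\,\Bigl({\Gamma\over M}\Bigr)^\beta,\qquad
\varphi={\pi\beta\over2},
\label{ft}
\eeq
where $\sigma_0$ is the on-shell Born cross section. ISR moves the zeros to
$q_n\eta_1=n\pi+\varphi$. We use these zeros in the series of
Eq.~(\ref{best}). For small $\tau$ the sum becomes an integral,
\beq
W\propto\int_0^\infty dk\,e^{-k}\sin(ky+\varphi)
={y\cos\varphi+\sin\varphi\over1+y^2},
\label{wisr}
\eeq
whose mean vanishes for every $K$. The slope and the variance follow from
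Eq.~(\ref{ft}) and the identity
$2W^2=(1+y^2)^{-1}-{\rm Re}\,[e^{2i\varphi}(1-iy)^{-2}]$:
\beq
\begin{split}
S&=\int d\sigma\,W'=A\int_0^\infty dk\,k^{1-\beta}e^{-2k}K,\\
V&=\int d\sigma\,W^2
={A\cos\varphi\over2}\int_0^\infty dk\,k^{-\beta}(1-k)e^{-2k}K .
\end{split}
\eeq
A change $\delta M$ moves the peak by $-2\delta M/\Gamma$ in $y$, so the
error is $(\Gamma/2S)\sqrt{V/\epsilon{\cal L}}$. For $K=1$ the two integrals
are $(1-\beta)!\,2^{\beta-2}$ and $(-\beta)!\,(1+\beta)2^{\beta-2}$. Then
$S^2/V=C\sigma_0/2$, with
\beq
C=\Bigl({2\Gamma\over M}\Bigr)^\beta{\pi\beta\over\sin\pi\beta}\,
{(1-\beta)^2\over(1+\beta)\cos\varphi}.
\eeq
This is $0.69$ for muons and $0.52$ for electrons.

The effect of the smearing can be bounded without knowing its shape. Let
$r^2=\langle\xi^2\rangle/(3\eta_2^2)$. For $\xi\ll1$ we have
$K=\langle\cos(q\xi\cos\chi)\rangle$, so that $1-k^2r^2/2\le K\le1$. The
fractional decrease of $S$ is therefore at most
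$(2-\beta)(3-\beta)r^2/8\le3r^2/4$. The integral in $V$ is at least $1/4$
for $K=1$. Smearing can increase it only through the region $k>1$, and by at
most
\beq
{r^2\over2}\int_1^\infty dk\,k^2(k-1)e^{-2k}={9r^2\over16e^2}.
\eeq
For any smearing with $r^2<4/3$ we thus obtain
\beq
\Delta M_W^{stat}\le{\Gamma\over\sqrt{2C\sigma_0\,\epsilon{\cal L}}}\;
{\sqrt{1+0.31\,r^2}\over1-0.75\,r^2}.
\label{bound}
\eeq

At $\sqrt s=170$ GeV, $v=0.326$ and $\eta_2=0.040$. The Born formula of
Ref.~[16], with couplings fixed by $G_\mu$, gives
$\sigma_0=1.94\,G_\mu^2M^4v/(\pi s)=15.4$ pb. For
$\epsilon{\cal L}=100~{\rm pb}^{-1}$ the first factor in Eq.~(\ref{bound})
is $45$ MeV for muons and $52$ MeV for electrons.

As an example of the smearing, let the energy of each of the two jets be
measured to $4\%$. Then $\langle\xi^2\rangle=(0.04)^2/2$ and $r=0.41$, and
the second factor is $1.17$. We also allow a factor
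$\sinh(\pi\tau)/\pi\tau=1.02$ for the finite spacing of the zeros, as in
Eq.~(\ref{main}). The result for a muon collider is
\beq
\Delta M_W^{stat}\simeq54~{\rm MeV}\,\Lum ,
\label{new}
\eeq
and the coefficient for an electron collider is $62$ MeV. We expect the
omitted terms, including the Coulomb and virtual corrections, to change these
numbers by several percent.

An ordinary fit to the peak does not share the cancellation. The unsmeared
line shape is proportional to ${\rm Im}\,(y-i)^{\beta-1}$. To first order
in $\beta$, its logarithm has the odd part $-\varphi y$. The likelihood
weight therefore has the even part $\varphi/2$, where Eq.~(\ref{wisr}) has
$\varphi/(1+y^2)$. After smearing, the difference has the mean
$A\varphi\int dk\,e^{-2k}(1-K)\simeq A\varphi r^2/8$, while $S\simeq A/4$.
To first order in $\beta$ and $r^2$, unmodeled smearing shifts the fitted
mass by
\beq
|\delta M_W^{fit}|={\pi\beta\over8}\,r^2\,\Gamma .
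\label{fitbias}
\eeq
In our example this is $9$ MeV for muons and $16$ MeV for electrons. A
template fit must correct for this shift with a model of the resolution. For
the zeros it is absent.

\section{SYSTEMATIC ERRORS}

We estimate the remaining sensitivities in the threshold limit. Suppose that
some effect adds a small phase $\psi(q)$ to $e^{iq\zeta}$ in
Eq.~(\ref{phi}). With the weight of Eq.~(\ref{best}), the measured mass
moves by
\beq
\delta M_W=-|z|\,{\sum_ne^{-2n\pi\tau}\,\psi(q_n)\over
\sum_ne^{-2n\pi\tau}\,n\pi}.
\label{shift}
\eeq

Unknown short-distance corrections and errors in the acceptance multiply
$d\sigma/d\eta$ by a smooth factor $1+h_0+h_1\eta^2+\cdots$. The constant
$h_0$ shifts a rate measurement by $|z|h_0$, which is at least
$(2085~{\rm MeV})\,h_0$. It does not move the zeros. The factor $\eta^2$
acts on $\Phi$ as $-d^2/dq^2$, so that
$\psi=h_1\,{\rm Im}\,\zeta^2=h_1\Gamma/M$ and
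\beq
|\delta M_W|=|h_1|\,{\Gamma^2\over M}\,(1+\tau^2)\,
{1-e^{-2\pi\tau}\over2\pi\tau}\le(54~{\rm MeV})\,|h_1|
\qquad(\tau\le1).
\eeq
For a $0.3$ MeV measurement, the requirement of $2\times10^{-4}$ on
$h_0$ [6] is replaced by one of $5\times10^{-3}$ on $h_1$.

The width enters only through $\eta_1$. An error $\delta\Gamma$ gives
$|\delta M_W|=\tau|\delta\Gamma|/2$, or $0.06\,|\delta\Gamma|$ at $170$ GeV.

An error in the mean beam energy passes directly to $M_W$, as it does for
the rate. The beam spread is much less important. An rms spread $\delta$ in
$\sqrt s$ gives
$\psi={1\over2}\delta^2(q\,{\rm Re}\,\zeta''-q^2\,{\rm Im}\,\zeta'^2)$,
where the primes denote $d/dE$. For small $\tau$ this is
$\delta^2q\eta_1(2q\eta_2-1)/(8E^2)$, and Eq.~(\ref{shift}) gives
\beq
\delta M_W\simeq-{\delta^2\over8E}.
\eeq
A relative beam spread $R=0.1\%$ corresponds to $\delta\simeq110$ MeV. This
is five times the spread asked for in Ref.~[2], and at $170$ GeV it shifts
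the mass by less than $0.2$ MeV even if it is ignored. (That a known
spread does not limit the rate measurement was pointed out in Ref.~[4].)

The main experimental effect which does not cancel is a dependence of the
reconstruction error on the $W$ velocity. It can come from a nonlinear
calorimeter, or from the ${\cal O}(v)$ helicity polarization of the $W$
combined with different responses to quarks and antiquarks. To first order
in the error and in the velocity, its average over the direction of flight
is a rescaling $\eta\to a\eta$. The zeros move to $n\pi/(a\eta_1)$, and
\beq
\delta M_W=-|z|\,(a-1).
\eeq
A run at $170$ GeV alone thus needs $a$ to $3\times10^{-4}$ for a $3$ MeV
measurement, and to $3\times10^{-5}$ for a $0.3$ MeV measurement.

The constant $a$ can instead be eliminated with a second energy. If the two
runs give masses $M_A$ and $M_B$, it cancels in
\beq
M_W={|z_B|M_A-|z_A|M_B\over|z_B|-|z_A|}.
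\eeq
Let $\Delta_A$ and $\Delta_B$ be the errors which each run would have with
the whole luminosity. The best division of the luminosity gives the error
$(|z_B|\Delta_A+|z_A|\Delta_B)/(|z_B|-|z_A|)$. For $163.4$ and $170.1$ GeV,
$|z|=1.60\,\Gamma$ and $4.60\,\Gamma$, and Eq.~(\ref{main}) gives
\beq
\Delta M_W^{stat}=109~{\rm MeV}\,\Lum .
\label{self}
\eeq
This is still below the bound of Eq.~(\ref{nogo}), and it does not require
even the relative luminosity of the two runs.

Two kinds of correction are beyond this calculation. First, backgrounds and
departures from isotropy of higher order need a detector simulation. The
latter are of order $Mv^2\langle\xi^2\rangle$ and $Mv^4(a-1)$; they may
reach several MeV at $170$ GeV and they fall toward threshold. Second, the
predicted $q_n(M)$ must include the exact kinematics and the soft photon
effects. ISR is equivalent to a mass shift of about
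$\varphi\Gamma\simeq0.2$ GeV for muons, and Coulomb exchange to one of order
$20$ MeV.[9,11] We have kept only the leading ISR term. Our numbers are
therefore statistical errors, and we do not claim a total error.

Finally, we compare with the earlier projections. The $q\bar q\,e\nu$ and
$q\bar q\,\mu\nu$ modes make up $29\%$ of the events. We assume the $90\%$
selection efficiency found at threshold in Ref.~[7], so that
$\epsilon=0.26$. For a muon collider with $100~{\rm fb}^{-1}$ and $a$ known,
Eq.~(\ref{new}) gives
\beq
\Delta M_W^{\mu^+\mu^-}\simeq3.4~{\rm MeV},
\eeq
compared with the $6$ MeV of Ref.~[4]. With the $47\%$ selection efficiency
assumed there, it gives $4.7$ MeV.

For an electron collider with $12~{\rm ab}^{-1}$ and $a$ known, we find
\beq
\Delta M_W^{e^+e^-}\simeq0.35~{\rm MeV}.
\eeq
Counting uses all the decay modes, with $\epsilon=0.75$.[6] It gives
$0.3$ MeV if the normalization is known, but by Eq.~(\ref{nogo}) no better
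than about $0.55$ MeV if it is not. If $a$ is also unknown,
Eq.~(\ref{self}) gives $0.6$ MeV, so that in this case the smaller
branching fraction uses up our advantage.

The zeros thus improve the projected statistical error at a muon collider by
nearly a factor of two. At an electron collider they do not lower the best
projected statistical error. They nearly match it without the absolute
normalization needed for counting or the resolution function needed for
reconstruction.

\section{REFERENCES}

\noindent 1. CMS Collaboration, arXiv:2412.13872.

\noindent 2. S.~Dawson, {\it Precision Measurements at a Muon Collider},
hep-ph/9512260.

\noindent 3. W.~Stirling, hep-ph/9503320.

\noindent 4. V.~Barger, M.~Berger, J.~Gunion, and T.~Han, hep-ph/9702334.

\noindent 5. L.~Aperio Bella, R.~Franceschini, F.~Meloni, and X.~Wang,
arXiv:2605.21590.

\noindent 6. P.~Azzurri, {\it The $W$ Mass and Width Measurement Challenge
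at FCC-ee}, arXiv:2107.04444.

\noindent 7. P.~X.~Shen {\it et al.}, Eur. Phys. J. {\bf C80} (2020) 66,
arXiv:1812.09855.

\noindent 8. S.~Actis, M.~Beneke, P.~Falgari, and C.~Schwinn,
Nucl. Phys. {\bf B807} (2009) 1, arXiv:0807.0102.

\noindent 9. Z.~Kunszt, W.~Stirling {\it et al.}, {\it Determination of the
Mass of the $W$ Boson}, hep-ph/9602352.

\noindent 10. M.~B\'eguin, P.~Azzurri, and E.~Locci,
PoS (EPS-HEP2019) 653.

\noindent 11. V.~Fadin, V.~Khoze, A.~Martin, and W.~Stirling,
Phys. Lett. {\bf B363} (1995) 112, hep-ph/9507422;
V.~Khoze and T.~Sj\"ostrand, hep-ph/9508332.

\noindent 12. S.~Helgason, {\it Groups and Geometric Analysis}
(Academic Press, 1984), Chapter IV.

\noindent 13. R.~Helm, Phys. Rev. {\bf 104} (1956) 1466.

\noindent 14. J.~Capitao-Miniconi and E.~Gassiat, arXiv:2203.00654.

\noindent 15. L.-G.~Xia, arXiv:1908.04048.

\noindent 16. W.~Alles, C.~Boyer, and A.~Buras,
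Nucl. Phys. {\bf B119} (1977) 125.

\end{document}
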